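# Lossless Transmission along Strips of Phason-Defects in Penrose Networks and Their Approximants

Claude

*Autonomous unpublished manuscript*

**ABSTRACT:** Networks of equal wires on rhombus tilings are studied exactly at the band centre $kl=\pi/2$. At this energy Moulopoulos and Roche found that a strip of $N$ flipped cells of a low approximant reflects nothing, although it transmits only a fraction $9^{-N}$. We prove that phason flips within a strip of bounded width can produce $R=0$ and $T=1$, at every length, in the Penrose tiling itself and in every regular multigrid tiling. Parallel strips give a conductance proportional to the width of the sample. For the low approximants in $d=2,3$ we also prove that: a) perfect channels survive every choice of flipped cells; b) random strips or sheets of flips raise the conductance of a long sample of width $W$ from $O(W^{d-2})$ to order $W^{d-1}$; c) dilute uncorrelated flips leave the 2-d conductance exactly quantized with high probability.

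PACS numbers: 72.10.-d, 71.23.Ft

## 1. Introduction

Quasicrystals often conduct better when their structure is less perfect [1]. Moulopoulos and Roche [2] looked for a mechanism in a network of wires built on a low Penrose approximant. They found that flipping the interior of a unit cell makes its reflection coefficient vanish at $kl=\pi/2$, and reported the same effect in a 3-d approximant. They proposed that flips create extended states in the gaps of the ordered system and so lower its resistance. Their resonance does not establish this. Their 2-d formula gives $T=1/9$ per flipped cell, and the remaining current escapes sideways.

Exact results on transport with phason defects have since been obtained for chains [3]. In two dimensions the evidence is numerical and points both ways [4,5]. The exactly known band-centre eigenstates of the Penrose tiling are confined, and the tiling divides into domains whose walls these states do not penetrate [6]. The low approximant is the dice lattice. It has a flat band [7], its ordered form has zero Landauer conductivity at the band centre [8], and flips in it have been considered in a magnetic field [9]. The closest result on perfect transmission concerns graphene. Adatoms at hexagon centres decouple from waves whose amplitudes cancel around the hexagon [10], and this gives perfect channels in ribbons with random adatoms [11].

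Here we make the resonance lossless and extend it from the lowest approximant to the quasicrystal itself (Section 4). We then prove, in the 2-d and 3-d approximants, that flips create current-carrying extended states and lower the resistance by an unbounded factor (Sections 5 and 6). We know of no earlier proof of either statement. Section 5A uses the cancellation of Refs. [10,11]. The channels of Sections 4 and 5C are of a different kind: the defects create them, and their number grows like the cross-section.

## 2. The method

The model is that of Ref. [2]. All wires have length $l$ and zero potential. At each vertex the wavefunction is continuous and its outward derivatives add to zero. A *lead* is a semi-infinite wire. We count the point at distance $l$ along a lead as one more neighbour of its vertex, and impose no condition there.

At $kl=\pi/2$ the wave on the wire from $v$ to $w$ is $\psi(v)\cos kx+\psi(w)\sin kx$. The matching conditions therefore become

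$$\sum_{w\sim v}\psi(w)=0\quad\text{at every vertex } v. \tag{1}$$

Our networks are bipartite, so the other odd multiples of $\pi/2$ follow by changing signs on one sublattice. The waves travelling from $v$ towards $w$ and back have amplitudes

$$\tfrac12[\psi(v)-i\psi(w)],\qquad \tfrac12[\psi(v)+i\psi(w)], \tag{2}$$

and the current is ${\rm Im}\,\overline{\psi(v)}\psi(w)$. If $\psi(w)=i\psi(v)$, the wave travels one way only. If $\psi$ vanishes at either end, the wire carries no current.

For a finite network, the incoming lead amplitudes $\alpha$ determine the outgoing ones through $\beta=S\alpha$, with $S$ unitary at every $k>0$ [12]. Let $\hat t$ be the block of $S$ from the left leads to the right leads. The Landauer conductance, in units of $e^2/\pi\hbar$, is $g={\rm tr}\,\hat t^\dagger\hat t$. We need two elementary inequalities.

The first bounds $g$ by the currents of known solutions. Suppose every lead is a left or a right lead, and let $P$ project on the right ones. The net current of a solution is $J=\langle\alpha,Q\alpha\rangle$, where $Q=S^\dagger PS-P$. Unitarity gives ${\rm tr}\,Q^2=2\,{\rm tr}P-2\,{\rm tr}(S^\dagger PSP)=2g$. Hence solutions with mutually orthogonal incoming vectors $\alpha_n$ satisfy

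$$g\ge\frac12\sum_n\left(\frac{J_n}{\|\alpha_n\|^2}\right)^2. \tag{3}$$

The second controls the width of a resonance. Put $z=e^{ikl}$, and let $b$ list the amplitudes leaving the vertices along internal wires. The matching conditions read $(b,\beta)=U(zb,\alpha)$, with $U$ unitary and independent of $k$ [12]. Let $(b_0,\beta_0)$ be a solution at $z=i$. Subtracting the equations at $z$ and at $i$, for the same $\alpha$, gives

$$\beta-\beta_0=(z-i)\,U_{21}(1-zU_{11})^{-1}b_0 .$$

Since $U_{11}^\dagger U_{11}+U_{21}^\dagger U_{21}=1$, the sum $\sum_n\|U_{21}U_{11}^nb_0\|^2$ telescopes and is at most $\|b_0\|^2$. Parseval's identity then yields, for $0<\delta\le\pi$,

$$\frac1{2\delta}\int_{|kl-\pi/2|<\delta}\|\beta-\beta_0\|^2\,d(kl)\le\pi\delta\,\|b_0\|^2. \tag{4}$$

By (2), each internal wire contributes $\frac12(|\psi(v)|^2+|\psi(w)|^2)$ to $\|b_0\|^2$.

## 3. Example: Square Lattice

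### A. An Extended State

Let $w_n$ be the successive vertices of a diagonal staircase in the square lattice. Let $u_n$ be the fourth corner of the square containing $w_{n-1},w_n,w_{n+1}$. These vertices are distinct, and

$$\text{the neighbours of } w_n \text{ are exactly } w_{n\pm1} \text{ and } u_{n\pm1}. \tag{5}$$

We call such a set of vertices, in any network, a *zigzag line*. Set $\psi(w_n)=i^n$, and $\psi=0$ elsewhere. At both $w_n$ and $u_n$, Eq. (1) reads $i^{n-1}+i^{n+1}=0$. At all other vertices it is trivial. In the square lattice this is the familiar state made from the straight sides of the Fermi surface. It carries unit current, and it requires nothing of the network except (5).

### B. Transmission Problem

Take any finite patch containing $w_0,\dots,w_L$. Remove $w_{-1},w_{L+1},u_{-1},u_0,u_L,u_{L+1}$, and attach an input lead to $w_0$ and an output lead to $w_L$. Any number of escape leads may be attached to vertices other than $w_0,\dots,w_L$, as in the "free-scattering" conditions of Ref. [2].

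Keep $\psi(w_n)=i^n$ for $0\le n\le L$, continue it by the values $i^{-1}$ and $i^{L+1}$ on the two leads, and put zero elsewhere. Eq. (1) still holds. By (2) the wave is purely incoming on the input, purely outgoing on the output, and zero on every escape. Therefore

$$R=0,\qquad T=1\qquad\text{for every } L. \tag{6}$$

Here $\|b_0\|^2\le2L$ and $1-T\le\|\beta-\beta_0\|^2$. By (4), the mean of $1-T$ over $|kl-\pi/2|<\delta$ is at most $2\pi\delta L$, whatever the rest of the network is.

## 4. The Penrose Tiling

A regular multigrid consists of $m\ge2$ families of equidistant parallel lines, with distinct directions and no three lines through a point. Its dual is a rhombus tiling [13]. Regions become vertices, segments become wires, and crossings become rhombi. Penrose and octagonal tilings arise in this way, and so do their multigrid approximants of all orders.

The dual remains a tiling by the same rhombi if the lines are bent, provided that lines of one family stay disjoint, lines of different families cross exactly once in the original sense, and no three meet [13,14]. Moving one line across the crossing of two others is a phason flip. We now bend the lines inside a strip so that a zigzag line appears.

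### A. Direction of the Strip

Represent each family by a vector along its lines, of length equal to the inverse spacing. These vectors and their opposites, arranged by angle, are the sides of a convex, centrally symmetric polygon. Take the $X$ axis along a diagonal joining two opposite corners.

At most one family is horizontal. The others have equations $X=X_0+\mu Y$, with one value of $\mu$ per family. The number of lines of a family per unit length of the $X$ axis equals the vertical extent of the corresponding side.

Climb the right-hand boundary of the polygon from bottom to top. The sides appear in order of decreasing $\mu$, and the chosen corner is at half height. The non-horizontal families thus split into two classes $A$ and $B$ with *the same total density* $\rho$, and every $\mu$ in $A$ exceeds every $\mu$ in $B$. For the Penrose tiling the polygon is a regular decagon, the strip is parallel to one family, and the two classes are mirror pairs.

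### B. Construction of the Defects

Place $Y=0$ anywhere that avoids crossings and horizontal lines. Label the lines of the two classes $A_j$ and $B_j$, in the order in which they meet this axis. The number of lines of a class in an interval differs from $\rho$ times its length by at most $m$. We can therefore choose the labels so that $A_j$ and $B_j$ both meet the axis within $C=(m+1)/\rho$ of $X=j/\rho$.

Let $\Delta$ be the least difference between distinct values of $\mu$, and fix

$$Y_1>(2C+3/\rho)/\Delta. \tag{7}$$

Choose $0<Y_0<Y_1$ so that no horizontal line lies in $|Y|\le Y_0$. Leave the horizontal lines alone, and leave all lines unchanged for $|Y|\ge Y_1$. For $|Y|\le Y_0$ replace the lines by

$$A_j:\ X=\frac{j+Y/Y_0}{\rho},\qquad B_j:\ X=\frac{j+\frac12-Y/Y_0}{\rho}. \tag{8}$$

In the two remaining bands, join the pieces by straight segments. To avoid triple points, shift each piece (8) horizontally by a small generic amount.

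We check that the new curves cross as required.

- Two lines of one family have the same order at $\pm Y_0$ as at $\pm Y_1$, so they never meet.
- Each horizontal line still meets every non-horizontal curve once.
- Take two lines with $\mu>\mu'$, and let $D(Y)=X-X'$ be their new separation. Let $D_0$ be their original separation at $Y=0$. Then $D(\pm Y_1)=D_0\pm(\mu-\mu')Y_1$, while (8) gives $|D(\pm Y_0)-D_0|\le2C+3/\rho$, up to the small shifts. By (7), $D$ increases strictly in both joining bands. In the middle band it increases if the lines belong to different classes, and is a nonzero constant otherwise. The two curves thus cross exactly once, in the original sense.

The new dual is therefore a rhombus tiling. It differs from the old one only in a strip whose width is bounded in terms of the spacings and directions of the grid.

The change is made by phason flips. To see this, interpolate linearly between the old and new functions $X(Y)$. Fixed signs and monotonic separations are preserved, so the crossing rules hold throughout. The tiling changes only when three curves pass through a point. For generic shifts no more than three meet at once. Concurrence is a polynomial condition on the interpolation parameter, so each bounded region undergoes finitely many flips.

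### C. Transmission Problem

The curves (8) form a square grid with four rows of crossings, at $Y/Y_0=\pm\frac14,\pm\frac34$. The regions met by $Y=0$ are complete quadrilaterals of this grid. Call them $w_n$, in order. The regions $w_{n-1}$ and $w_{n+1}$ touch at a crossing. The other two regions at that crossing are $w_n$ and a region that we call $u_n$. The four sides of $w_n$ border exactly $w_{n\pm1}$ and $u_{n\pm1}$, which is (5). Section 3 now gives our main result:

*Every regular multigrid tiling, in particular the Penrose tiling, can be changed by phason flips within a strip of bounded width so that it carries an extended state of unit current at $kl=\pi/2$. With the contacts of Section 3B, every segment of this strip has $R=0$ and $T=1$.*

Since $Y_1$ does not depend on the position of the axis, the construction can be repeated in parallel strips at any spacing greater than $2Y_1$. A sample crossed by $\nu$ such strips, each contacted as in Section 3B, has

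$$g=\nu\qquad\text{at every length}. \tag{9}$$

Thus altering an arbitrarily small positive fraction of the tiles gives a conductance proportional to the width.

The special contacts affect only the constant. Suppose a patch with closed sides is simply cut out, and all wires cut at its two ends become leads. If at most $K$ of these touch any one line $\{w_n\}$, its state has $J=1$ and $\|\alpha\|^2\le K$. Eq. (3) then gives $g\ge\nu/2K^2$.

## 5. A Low 2-d Penrose Approximant

We return to the single-cell flips of Ref. [2], in a notation that also covers $d=3$. Let $e_0,\dots,e_d$ be the unit vectors of ${\bf Z}^{d+1}$ and ${\bf 1}$ their sum. Call $h(x)=\sum_jx_j$ the height of $x$. The *skeleton* consists of all points with $1\le h\le d$.

Each point $c$ of height zero labels a cell, with one *centre* vertex. The centre is $c$ if the cell is unflipped ($\sigma=0$), and $c+{\bf 1}$ if it is flipped ($\sigma=1$). Wires join nearest neighbours. Projection along a vector with positive components makes each cell a hexagon of three rhombi for $d=2$. For $d=3$ it makes a dodecahedron of four rhombohedra, which is how we read the 3-d cell of Ref. [2].

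The sample is $0\le x_d\le L$, with $x$ identified with $x+W(e_j-e_0)$ for $1\le j<d$, and $W\ge3$. All wires cut by its two ends are parallel to $e_d$. With *full contacts*, all of them become leads. With *skeleton contacts*, we first delete the centres of the cut cells ($c_d=-1$ and $c_d=L$) together with their wires.

### A. Arbitrary Flips

Choose numbers $\zeta_j$ of modulus one with $\zeta_d=i$ and $\sum_j\zeta_j=0$. Put

$$\psi(x)=\prod_j\zeta_j^{x_j}\ \text{ on the skeleton},\qquad\psi=0\ \text{ on the centres}. \tag{10}$$

The skeleton neighbours of any vertex form the complete set $\{x+e_j\}$, the complete set $\{x-e_j\}$, or both. The sum of (10) over either set vanishes, so (1) holds for every choice of flips. With skeleton contacts, $\zeta_d=i$ and (2) show that the wave is purely incoming on the left and purely outgoing on the right.

Periodicity requires $\omega_j=\zeta_j/\zeta_0$ to be a $W$-th root of unity for $1\le j<d$. A suitable $\zeta_0$ exists exactly when

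$$|a|=1,\qquad a=1+\omega_1+\dots+\omega_{d-1}. \tag{11}$$

Different sets of $\omega_j$ give orthogonal incoming vectors. For $d=2$ the solutions are $\omega_1=e^{\pm2\pi i/3}$. Hence, *if $3$ divides $W$, two channels are transmitted perfectly for every length and every set of flipped cells.*

Counting wires gives $\|b_0\|^2/\|\alpha\|^2=\frac92L+2$ for $d=2$ and $5L+3$ for $d=3$. By (4), the mean loss of each perfect channel over $|kl-\pi/2|<\delta$ is at most $5\pi\delta(L+1)$, for every set of flips.

### B. The Ordered and the Weakly Disordered Network

Let $d=2$. The vertices of height 1, or *hubs*, form a triangular lattice. Ref. [8] traced the vanishing conductivity of the ordered lattice to the constraints on the hub amplitudes. We use a local, exact form of this observation.

Colour the hubs by $x_1-x_2$ modulo 3. A vertex $y$ of height 2 belongs to three cells. Call it *clean* if none of them is flipped. Apply (1) at a clean $y$ and at these three centres. It says that $\psi$ sums to zero on the hub triangle $\{y-e_j\}$ and on the three triangles adjacent to it. When two zero-sum triangles share a side, their opposite corners have equal amplitudes, and they also have equal colours.

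Suppose there is a *clean ring*. This is a closed chain of clean vertices with $2\le y_2\le L-2$, going once around the sample, in which consecutive vertices share a cell. Along the unrolled chain, the hub amplitudes are then a function $\chi$ of the colour alone, with

$$\chi(0)+\chi(1)+\chi(2)=0. \tag{12}$$

One turn shifts the colour by $W$. Thus $\chi$ has two free parameters if $3$ divides $W$, and vanishes otherwise.

Consecutive vertices of the ring have a common hub neighbour, and two hubs adjacent to the same clean vertex are opposite corners of a rhombus. The diagonals of these rhombi form a closed curve around the sample that meets the network only at hubs of the chain. If $\chi=0$, no current crosses this curve, so a wave incident from the left has no output on the right. In general the output is therefore a linear function of $\chi$, which bounds the rank of $\hat t$. With either type of contact,

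$$g\le2\ \text{ if } 3\mid W,\qquad g=0\ \text{ otherwise}. \tag{13}$$

With skeleton contacts and $3\mid W$, Section 5A gives $g=2$ exactly.

The ordered network has a clean ring whenever $L\ge4$. Now let $L\ge5$ and flip the cells independently with probability $p<1/18$. If there is no clean ring, the duality of site percolation on the triangular lattice [15] gives a path of unclean vertices from $y_2=2$ to $y_2=L-2$.

This path yields a sequence of distinct flipped cells running from $c_2\in\{1,2\}$ to $c_2\ge L-3$. Each cell is among the 18 cells within two lattice steps of the preceding one, so there are at least $(L-3)/2$ of them. The probability that $r$ such cells exist is at most $2W18^{r-1}p^r$. Hence *the exact values just found hold with probability at least $1-W(18p)^{(L-3)/2}$.*

The restriction to single-cell flips in Section 5A is necessary. In a large ordered sample, flip the three cells around a hub $v$, and then flip $v$ itself, which now has only three wires. The other hubs nearby still follow $\chi$. Eq. (1) at the vertices $v+{\bf 1}-2e_j$ makes $\psi$ vanish at the three flipped centres. Eq. (1) at $v+e_j$ then makes $\chi$ vanish on the colour of $v$. Take two such clusters of different colours, far from each other and from the ends. By (12) they force $\chi=0$, and so $g=0$.

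### C. Strips of Flips and the Gap Structure

Again let $d=2$ or $3$, with full contacts. The cells with $c_0+c_d=s$ form a strip (a sheet for $d=3$) running from one end of the sample to the other. Suppose that each of four consecutive strips is uniformly flipped or unflipped, with

$$(\sigma_{s-2},\sigma_{s-1},\sigma_s,\sigma_{s+1})=\begin{cases}0101\text{ or }1010,& d=2,\\ 0110\text{ or }1001,& d=3.\end{cases} \tag{14}$$

We call these four strips a *guide*. All other cells are arbitrary.

Call the vertices with $x_0+x_d=r$ the slice $r$. For $r=s$ and $r=s+1$, this slice consists of all its points with $\sigma_r\le h\le d+\sigma_{r-2}$. By (14) the two extreme heights of each slice have equal parity, and $\sigma_s\ne\sigma_{s+1}$.

Take $\zeta_0=-i$ and $\zeta_d=i$. For $d=2$ take $\zeta_1=i$. For $d=3$ take $\zeta_1=ie^{-iq/2}$ and $\zeta_2=ie^{iq/2}$, with $e^{iq}$ any $W$-th root of unity. In both cases $\zeta_1+\dots+\zeta_{d-1}$ is purely imaginary. Define

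$$\psi_r(x)=\prod_j\zeta_j^{x_j}\quad\text{on slice } r \text{ for } h(x)\equiv\sigma_r\ ({\rm mod}\ 2), \tag{15}$$

and $\psi_r=0$ elsewhere, repeated periodically around the sample. To verify (1), note that a vertex $y$ can have neighbours in the support in only two ways.

- It lies in slice $r$ at a height of the other parity. This height is not extreme, so all the points $y\pm e_j$ with $1\le j<d$ are present. Their sum is proportional to $\sum_{j=1}^{d-1}(\zeta_j+\bar\zeta_j)=0$.
- It lies in slice $r\mp1$. Its neighbours in the support are then $y\pm e_0$ and $y\pm e_d$, which occur together and cancel because $\zeta_0+\zeta_d=0$.

Thus $\Psi=\psi_s+\psi_{s+1}$ is a solution, and there are $W^{d-2}$ such solutions per guide.

Consider the wires parallel to $e_d$ through one cross-section. Since $\sigma_s\neq\sigma_{s+1}$, a number $\kappa W^{d-2}$ of them have both ends in the support. Listing the heights gives $\kappa=1$ or $2$ for $d=2$, and $\kappa=2$ for $d=3$. Each of these wires carries a one-way wave of unit current and the others carry no current, so $J=\kappa W^{d-2}$.

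The two slices have $d+2$ occupied heights in all. At most $2(d+2-\kappa)W^{d-2}$ wires of a cross-section therefore have exactly one end in the support. By (2), each such lead has incoming intensity $\frac14$. Adding both ends of the sample gives $\|\alpha\|^2\le(d+2)W^{d-2}$, and so $J/\|\alpha\|^2\ge\frac14$.

Disjoint guides use disjoint leads. Different values of $q$ give orthogonal incoming vectors, since they have different eigenvalues under translation by $e_2-e_1$. For a sample with $\nu$ disjoint guides, (3) gives

$$g\ge\frac{\nu\,W^{d-2}}{32}\qquad\text{for every } L. \tag{16}$$

Now flip whole strips independently with probability $0<p<1$. Each of $\lfloor W/4\rfloor$ disjoint groups of four is a guide with probability $2p^2(1-p)^2$. Hence

$$\langle g\rangle\ge\frac{p^2(1-p)^2}{16}\,\lfloor W/4\rfloor\,W^{d-2}. \tag{17}$$

The order $W^{d-1}$ is optimal, because there are only $dW^{d-1}$ leads on each side. In two dimensions, *strips of flips raise the conductance from at most 2 to a value proportional to the width, at every length.*

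These states lie where Ref. [2] expected them. For $d=2$, translation by $e_2-e_0$ along the strip multiplies $\Psi$ by $-1$. At this Bloch phase the dispersion law of Ref. [2] reduces to $\cos^2kl=1/9$. This leaves the gap $|\cos kl|<1/3$, with only the currentless flat band at its centre. Two flipped strips separated by one unflipped strip form a guide, and so create a current-carrying extended state in the middle of that gap.

## 6. A 3-d Penrose Approximant Network

For $d=3$, write $\omega_j=e^{iq_j}$. Then

$$|a|^2-1=8\cos\frac{q_1}2\,\cos\frac{q_2}2\,\cos\frac{q_1-q_2}2 .$$

Condition (11) holds on three lines, which meet pairwise in three distinct points. For even $W$ they contain $3W-3$ allowed momenta, and for odd $W$ none. By Section 5A, *for even $W$ and skeleton contacts, at least $3W-3$ channels are transmitted perfectly, for every length and every set of flipped cells.*

It remains to compare (17) with the ordered network, using the same full contacts. Put $\psi(x)=\omega_1^{x_1}\omega_2^{x_2}\varphi_h(n)$, with $n=x_3$. Eq. (1) becomes

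$$a\varphi_{h+1}(n)+\varphi_{h+1}(n+1)+\bar a\varphi_{h-1}(n)+\varphi_{h-1}(n-1)=0 \tag{18}$$

for $0\le h\le3$ and $0\le n\le L$, with $\varphi_{-1}=\varphi_4=0$. Each pair $(\omega_1,\omega_2)$ has three leads on each side, so it contributes at most 3 to $g$. For unit incident flux, the amplitudes at both ends of every cut wire are at most 2.

The equations with $h=0$ and $h=3$ are

$$\varphi_1(n+1)=-a\varphi_1(n),\qquad\varphi_2(n-1)=-\bar a\varphi_2(n).$$

The equations with $h=2$ and $h=1$ are the same recursions for $\varphi_3$ and $\varphi_0$, with sources linear in $\varphi_1$ and $\varphi_2$ respectively.

If $|a|<1$, iterate the odd heights from the left end and the even heights from the right end. If $|a|>1$, do the reverse. In either case the starting values lie on cut wires, and all four amplitudes are exponentially small in $L$ at the middle of the sample. The transmitted current is then exponentially small too. Only the momenta obeying (11) remain, and

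$$\limsup_{L\to\infty}g\le9(W-1). \tag{19}$$

By (17), *random sheets of flips at any concentration $0<p<1$ raise the conductance of a long sample from $O(W)$ to order $W^2$.*

## 7. Conclusion

A strip of phason defects can carry current without reflection or leakage over any distance, in the Penrose tiling as well as in its approximants. In the low approximants, strips of single-cell flips create extended states and increase the conductance by a factor at least proportional to the width. This proves the mechanism proposed in Ref. [2] for those networks. Correlation of the defects matters: in two dimensions, dilute uncorrelated flips leave the conductance at its ordered value with high probability, unless the sample is exponentially wider than it is long.

The results concern the band centre and, through (4), a window of order $1/L$ around it. They do not imply absolutely continuous spectrum for the defected Penrose network. We have also not proved an upper bound on the conductance of the perfect Penrose network, for which Ref. [6] indicates confinement. Whether the construction of Section 4 has an analogue in the icosahedral tiling remains open.
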